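\documentclass[12pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{propos}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\alpl}{\mathrm{AL}_p\mathrm{L}}
\newcommand{\PMP}{\mathrm{PMP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HF}{\mathbf{H}\mathfrak{F}}
\newcommand{\cob}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Prob}{Prob}
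\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Group actions on Banach $L^p$ lattices]
{Model companions for group actions on Banach $L^p$ lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scielzo proved that the theory of Banach $L^p$ lattices with an automorphism
has a model companion, and extended this to actions of amenable groups. We
consider an arbitrary countable group. We show that its actions on $L^p$
lattices have a model companion if and only if its probability
measure-preserving actions do, and that this depends only on the measure
equivalence class of the group. The companion is then stable and eliminates
quantifiers. It exists for all approximately treeable groups, in particular for
free groups. It does not exist for a product of two non-amenable groups, nor for
an infinite Kazhdan group that is linear, hyperbolic, or of finite virtual
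cohomological dimension. In particular, there are groups whose
measure-preserving actions have no model companion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the existence of model companions for group actions on
Banach $L^p$ lattices, in the setting of continuous logic \cite{BBHU}. Fix
$1\le p<\infty$ and let $\alpl$ be the theory of atomless $L^p$ lattices, which
is stable and eliminates quantifiers; see \cite{BBH}. For a countable group $G$,
let $T_G$ be the theory of models of $\alpl$ equipped with an action of $G$ by
automorphisms. Its separable models come from non-singular actions of $G$. There
is a parallel theory $\PMP_G$ of actions on probability algebras, whose models
come from probability measure-preserving (pmp) actions.

Scielzo \cite{Sci23} proved that $T_{\ZZ}$ has a model companion, and that it is
stable and eliminates quantifiers. He later obtained the same result for every
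amenable group \cite{Sci24}. Both proofs rest on a Rokhlin lemma, and we know of
no result about the model companion of $T_G$ for non-amenable $G$. More is known
for $\PMP_G$. A model companion was found by Berenstein and Henson \cite{BH} for
$\ZZ$, by Berenstein, Henson and Ibarluc\'ia \cite{BHI} for free groups, and by
Goldbring, Seward and Tucker-Drob \cite{GST} for approximately treeable groups.
The last paper characterises its existence by an open mapping condition, asks for
which groups it exists, and notes that no negative example is known. The problem
is also recorded as open in \cite{Iba}.

One would like to remove the amenability hypothesis from Scielzo's theorem. We
show that it can be weakened considerably, but not removed.
\begin{itemize}[label={---}]
\item For every countable $G$, the theory $T_G$ has a model companion if and only
if $\PMP_G$ does. Both are equivalent to a property of almost equivariant maps,
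which we call the \emph{correction property}. The companion is then complete,
stable, and has quantifier elimination (Theorems~\ref{main} and~\ref{qe}).
\item The companion exists for all approximately treeable groups. Its existence
passes to subgroups, to measure equivalent groups, and to extensions with
amenable quotient (Theorems~\ref{treeable} and~\ref{permanence}).
\item Neither $T_G$ nor $\PMP_G$ has a model companion if $G$ contains a product
of two non-amenable groups, or an infinite Kazhdan group in Kropholler's class
$\HF$ (Theorems~\ref{products} and~\ref{kazhdan}). This class includes the
countable linear groups, the hyperbolic groups and the groups of finite virtual
cohomological dimension.
\end{itemize}
For example, the companion exists for $F_2$ and $\mathrm{SL}_2(\ZZ)$, but not for
$F_2\times F_2$ or $\mathrm{SL}_3(\ZZ)$. It exists for $G\times G$ exactly when
$G$ is amenable. We have not been able to decide whether the correction property
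is equivalent to approximate treeability.

The negative results have counterparts for lifting properties of full group
$C^*$-algebras. The idea of obstructing a lifting property by $2$-cocycles that
tend to the trivial one is due to Ioana, Spaas and Wiersma \cite{ISW}. Among
other cases, they treat Kazhdan groups that have $H^2(G,\ZZ G)\neq0$ or are not
finitely presented. Our argument for Kazhdan groups runs through all
cohomological degrees, and for this it uses actions with an infinite invariant
measure. Ioana \cite{Ioa}, Roydor \cite{Roy} and Ma \cite{Ma} have recently shown
that $C^*(F_2\times F_2)$ fails the local lifting property. We do not use these
papers, but our estimate for $F_2\times F_2$ concerns a closely related
phenomenon, and we claim no priority for the estimate itself.

The sections are arranged as follows. In Section~\ref{sec:actions}, we describe
extensions of actions by equivariant maps into a space of measures, and define
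the correction property. Using Poisson processes and the Maharam extension, we
transfer it from pmp actions to non-singular ones. This takes the place of the
Rokhlin lemma.

In Section~\ref{sec:model}, we prove that the correction property characterises
the existence of both model companions, and deduce quantifier elimination and
stability.

In Section~\ref{sec:positive}, we verify the property for approximately treeable
groups and prove the permanence results.

Section~\ref{sec:negative} contains the negative results, which come from the
study of invariant random cochains of least weight.

\section{Group actions on $L^p$ lattices}\label{sec:actions}

Throughout, $G$ is a countable group. A \emph{$G$-lattice} is an $L^p$ lattice
with an action of $G$ by Banach lattice automorphisms. Embeddings are equivariant
linear isometries preserving the lattice operations. We allow atoms. This does
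not affect the model companion, since every $G$-lattice embeds in an atomless
one.

The Mazur map $f\mapsto f|f|^{p-1}$ identifies $L^p$ lattices with $L^1$
lattices, compatibly with embeddings and ultraproducts (compare
\cite[Lemma~3.3]{BY}). Our criterion for the existence of a model companion,
Lemma~\ref{criterion}, involves only these two notions. We therefore take $p=1$
in the proofs.

\subsection{Representation of extensions}

A \emph{$G$-space} is a standard Borel space with a Borel action of $G$. When it
carries a measure, equivariance of maps is understood almost everywhere. If $\mu$
is a quasi-invariant probability measure on a $G$-space $X$, then $L^1(X,\mu)$ is
a $G$-lattice under
\[
(gf)(x)=w_g(x)\,f(g^{-1}x),\qquad w_g=\frac{d g_*\mu}{d\mu}.
\]
A \emph{unit} of a $G$-lattice is a positive element of norm one that generates
it as a band. Every non-zero separable $G$-lattice has one. The next statement is
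Kakutani's theorem combined with point realisation of homomorphisms of measure
algebras.

\begin{fact}[see {\cite[\S2.7]{MN}} and {\cite[\S2.1]{Sci23}}]\label{kakutani}
A separable $G$-lattice with a unit $u$ is isomorphic to some $L^1(X,\mu)$ as
above, with $u$ corresponding to $1$. The embeddings $L^1(X,\mu)\to L^1(Y,\nu)$
preserving $1$ are the maps $f\mapsto f\circ\pi$, where $\pi\colon Y\to X$ is
equivariant, $\pi_*\nu=\mu$, and $w^Y_g=w^X_g\circ\pi$ for all $g$.
\end{fact}

Let $K$ be the Cantor set. The group acts on $K^G$ by $(gy)(h)=y(g^{-1}h)$, and
hence on $\cP=\cP_G=\Prob(K^G)$. Given a measure $\mu$ on $X$ and a Borel map
$\kappa\colon X\to\cP$, we write $\mu\ltimes\kappa$ for the measure
$\int\delta_x\otimes\kappa(x)\,d\mu(x)$ on $X\times K^G$.

\begin{lemma}\label{extensions}
Let $A=L^1(X,\mu)$. Up to isomorphism over $A$, the separable $G$-lattices
extending $A$ are the lattices $L^1(\mu\ltimes\kappa)\oplus B_0$, where
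$\kappa\colon X\to\cP$ is equivariant and $B_0$ is a separable $G$-lattice. In
particular, separable $G$-lattices have the amalgamation property.
\end{lemma}

\begin{proof}
An extension is the direct sum of the band generated by $A$ and its disjoint
complement $B_0$, and both are invariant. The band is given by a map
$\pi\colon(Y,\nu)\to(X,\mu)$ as in Fact~\ref{kakutani}. Let $(\nu_x)$ be the
disintegration of $\nu$. The fibre measures of $g_*\nu$ and of
$(w^X_g\circ\pi)\nu$ over $g_*\mu$ are $g_*\nu_{g^{-1}x}$ and $\nu_x$. So the
condition $w^Y_g=w^X_g\circ\pi$ says exactly that $x\mapsto\nu_x$ is equivariant.
A Borel injection $j\colon Y\to K$ gives an equivariant injection
$y\mapsto(j(g^{-1}y))_g$ of $Y$ into $K^G$, and we let $\kappa(x)$ be the image
of $\nu_x$.

To amalgamate two extensions, use $x\mapsto\kappa(x)\otimes\kappa'(x)$ and
$B_0\oplus B_0'$. Over the zero lattice, use the direct sum.
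\end{proof}

The same holds for pmp actions, without the summand $B_0$.

\subsection{The correction property}

Enumerate the clopen subsets of $K^G$ as $O_1,O_2,\dots$, and identify $m\in\cP$
with the vector $(2^{-i}m(O_i))_i\in\ell^2$. Then $\cP$ is a compact convex
subset of a Hilbert space, of diameter at most $1$, on which $G$ acts by affine
homeomorphisms. For each $\eps>0$, fix a finite set $S_\eps\subseteq G$
containing $1$ such that
\begin{equation}\label{window}
\norm{m-m'}\le\eps\quad\text{whenever $m$ and $m'$ have the same marginal on
$K^{S_\eps}$.}
\end{equation}

\begin{defin}
Let $(X_n,\mu_n)$ be $G$-spaces with quasi-invariant probability measures. A
sequence of Borel maps $q_n\colon X_n\to\cP$ is \emph{almost equivariant} if
\[
\int\norm{q_n(gx)-gq_n(x)}\,d\mu_n(x)\to0\qquad\text{for all }g\in G.
\]
A \emph{correction} of $(q_n)$ is a sequence of equivariant maps
$\kappa_n\colon X_n\to\cP$ such that $\int\norm{q_n-\kappa_n}\,d\mu_n\to0$. The
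group $G$ has the \emph{correction property} if every almost equivariant sequence
defined on pmp $G$-spaces has a correction.
\end{defin}

By compactness, this does not depend on the compatible metric chosen on $\cP$. To
obtain a correction, it is enough to find, for each $\eps>0$, equivariant maps
with $\limsup_n\int\norm{q_n-\kappa_n}\,d\mu_n\le\eps$.

The definition mentions only invariant probability measures. We first extend it
to infinite invariant measures, with the help of the Mecke formula.

\begin{fact}[{\cite[Theorem~4.1]{LP}}]\label{mecke}
If $\Pi$ is a Poisson process with $\sigma$-finite intensity $\lambda$, viewed as
a random counting measure, then for every measurable $\phi\ge0$,
\[
\EE\sum_{z\in\Pi}\phi(z,\Pi)=\int\EE\,\phi(z,\Pi+\delta_z)\,d\lambda(z).
\]
\end{fact}

\begin{lemma}\label{sigmafinite}
Suppose that $G$ has the correction property. Let $(Y_n,\nu_n)$ be $G$-spaces
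with invariant $\sigma$-finite measures, and let $D_n\subseteq Y_n$ satisfy
$\sup_n\nu_n(D_n)<\infty$. If $q_n\colon Y_n\to\cP$ are Borel maps with
\begin{equation}\label{localae}
\int_{D_n}\norm{q_n(gz)-gq_n(z)}\,d\nu_n(z)\to0\qquad\text{for all }g\in G,
\end{equation}
then there are equivariant $\kappa_n\colon Y_n\to\cP$ with
$\int_{D_n}\norm{q_n-\kappa_n}\,d\nu_n\to0$.
\end{lemma}

\begin{proof}
Comparing both $q_n(ghz)$ and $gq_n(hz)$ with $ghq_n(z)$, we see that
\eqref{localae} remains true when $D_n$ is replaced by $hD_n$, and hence by $RD_n$
for any finite $R\subseteq G$.

Fix $\eps>0$, let $S=S_\eps$, and choose $t>0$ with $t|S|^2\nu_n(D_n)\le\eps$ for
all $n$. Let $\Pi$ be a Poisson process on $Y_n$ with intensity $t\nu_n$. Its law
defines a pmp $G$-space. Points of $\Pi$ are always counted with multiplicity.
Say that $z\in Y_n$ \emph{covers} $h\in G$ if $z\in hS^{-1}D_n$, and fix
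$k_0\in K$. Given $\Pi$, take independent samples $y^z$ with law $q_n(z)$, for
$z\in\Pi$, and put
\[
y(h)=\begin{cases}
y^z(h)&\text{if $z$ is the only point of $\Pi$ that covers $h$,}\\
k_0&\text{if $h$ is not covered exactly once.}
\end{cases}
\]
Let $Q_n(\Pi)\in\cP$ be the law of $y$ given $\Pi$.

We check that $(Q_n)$ is almost equivariant. The measure $g^{-1}Q_n(g\Pi)$ is
obtained by the same construction, with $g^{-1}q_n(gz)$ in place of $q_n(z)$.
Consider a cylinder $O_R=\{y:y(h)\in W_h\text{ for }h\in R\}$, with $R$ finite and
each $W_h$ clopen. Then $Q_n(\Pi)(O_R)$ is a product of a factor $0$ or $1$,
which does not involve $q_n$, and of factors $q_n(z)(O_{R_z})$, where
$z\in\Pi\cap RS^{-1}D_n$ and $R_z\subseteq R$. Therefore
\begin{multline*}
\EE\,\bigl|Q_n(\Pi)(O_R)-g^{-1}Q_n(g\Pi)(O_R)\bigr|\\
\le t\int_{RS^{-1}D_n}\max_{R'\subseteq R}
\bigl|q_n(z)(O_{R'})-g^{-1}q_n(gz)(O_{R'})\bigr|\,d\nu_n(z)\to0 .
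\end{multline*}

Let $(\Lambda_n)$ be a correction of $(Q_n)$, and define
$\kappa_n(z)=\EE\,\Lambda_n(\Pi+\delta_z)$. By Fact~\ref{mecke}, a null set for
$\Pi$ is also null for $\Pi+\delta_z$, for almost every $z$. So $\kappa_n$ is well
defined and equivariant. Moreover,
\[
t\int_{D_n}\EE\,\norm{(\Lambda_n-Q_n)(\Pi+\delta_z)}\,d\nu_n(z)
=\EE\bigl[\Pi(D_n)\,\norm{(\Lambda_n-Q_n)(\Pi)}\bigr]\to0,
\]
because $\Pi(D_n)$ has bounded second moment. Finally, a point $z\in D_n$ covers
all of $S$. Hence $Q_n(\Pi+\delta_z)$ and $q_n(z)$ have the same marginal on $K^S$
unless $\Pi$ meets $SS^{-1}D_n$, which has probability at most $\eps$. By
\eqref{window},
\[
\limsup_n\int_{D_n}\norm{q_n-\kappa_n}\,d\nu_n\le2\eps\sup_n\nu_n(D_n).\qedhere
\]
\end{proof}

Next we pass to non-singular actions. We apply the previous lemma to the Maharam
extension \cite{Mah}, and come back by cutting the group along randomly shifted
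level sets of the Radon--Nikodym cocycle.

\begin{lemma}\label{nonsingular}
Suppose that $G$ has the correction property. Let $(X_n,\mu_n)$ be $G$-spaces
with quasi-invariant probability measures and derivatives $w^n_g$. Assume that,
for each $g$, the laws of $\log w^n_g$ under $\mu_n$ form a tight family. Then
every almost equivariant sequence $q_n\colon X_n\to\cP$ has a correction.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $S=S_\eps$. Choose $M>0$ such that, for all $n$, we have
$\max_{h\in S}|\log w^n_h|\le M$ outside a set of $\mu_n$-measure at most $\eps$.
Put $L=2M/\eps$. The action on $Y_n=X_n\times\RR$ given by
\[
g^{-1}(x,s)=\bigl(g^{-1}x,\ s-\log w^n_g(x)\bigr)
\]
preserves $\nu_n=\mu_n\otimes e^s\,ds$ and commutes with translations in $s$.
Apply Lemma~\ref{sigmafinite} to $D_n=X_n\times[0,L)$ and to the maps
$(x,s)\mapsto q_n(x)$. It gives equivariant maps
$\tilde\kappa_n\colon Y_n\to\cP$.

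For $z=(x,s)$, let
\[
V(z)=\{h\in G:h^{-1}z\in D_n\}=\{h\in G:0\le s-\log w^n_h(x)<L\}.
\]
Then $V(gz)=gV(z)$, and the sets $V(x,s+jL)$, for $j\in\ZZ$, partition $G$. Let
$\lambda_n(x,s)\in\cP$ be the product, over $j\in\ZZ$, of the marginals of
$\tilde\kappa_n(x,s+jL)$ on the coordinates in $V(x,s+jL)$. The map $\lambda_n$ is
equivariant and $L$-periodic in $s$. It follows that
\[
\kappa_n(x)=\frac1L\int_0^L\lambda_n(x,s)\,ds
\]
is equivariant on $X_n$.

If $\max_{h\in S}|\log w^n_h(x)|\le M$ and $M\le s<L-M$, then
$S\subseteq V(x,s)$, and so $\norm{\lambda_n(x,s)-\tilde\kappa_n(x,s)}\le\eps$.
As $e^s\ge1$ on $[0,L)$, we get
\[
\int\norm{\kappa_n-q_n}\,d\mu_n\le3\eps+
\frac1L\int_{D_n}\norm{\tilde\kappa_n(x,s)-q_n(x)}\,d\nu_n(x,s),
\]
and the last term tends to $0$.
\end{proof}

In Section~\ref{sec:negative} we shall need the following consequence of
Lemma~\ref{sigmafinite}. It is a version for infinite measures of the open
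mapping condition of \cite{GST}.

\begin{lemma}\label{radon}
Suppose that $G$ has the correction property, and that it acts by homeomorphisms
on a zero-dimensional, locally compact, second countable Hausdorff space $Z$. Let
$\nu_n,\nu$ be invariant Radon measures such that $\nu_n\to\nu$ on every compact
open set. Let $A$ be a finite set, and let $\kappa\colon(Z,\nu)\to\Prob(A^G)$ be
equivariant. Then, for every compact open $D\subseteq Z$, there are equivariant
maps $\kappa_n\colon(Z,\nu_n)\to\Prob(A^G)$ such that
$\nu_n\ltimes\kappa_n\to\nu\ltimes\kappa$ on every clopen subset of $D\times A^G$.
\end{lemma}

\begin{proof}
Since $A$ is a retract of $K$, we may work in $K^G$. Choose continuous maps
$q^j\colon Z\to\cP$ converging to $\kappa$ almost everywhere for $\nu$. For
$g\in G$ and clopen sets $D'\subseteq D$ and $O\subseteq K^G$, we have
\begin{gather*}
\lim_j\lim_n\int_D\norm{q^j(gz)-gq^j(z)}\,d\nu_n=0,\\
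\lim_j\lim_n\int_{D'}q^j(z)(O)\,d\nu_n=\int_{D'}\kappa(z)(O)\,d\nu .
\end{gather*}
These are countably many conditions. So the same limits are obtained along
$j=j(n)$, if $j(n)$ tends to infinity slowly enough. Apply
Lemma~\ref{sigmafinite} to $q_n=q^{j(n)}$ and $D_n=D$.
\end{proof}

\section{Model theory of $L^p$ lattices with a group action}\label{sec:model}

As in \cite{Sci23}, a lattice is viewed as a metric structure through its unit
ball, and we add a function symbol for each element of $G$. Uniform limits of
formulas are counted as formulas. In this section $T$ is either $T_G$ or
$\PMP_G$, and a \emph{structure} is accordingly a $G$-lattice or a probability
algebra with an action of $G$. Fix a non-principal ultrafilter $\cU$ on
$\mathbb N$.

\begin{defin}
We say that $T$ \emph{lifts extensions} if the following holds. Given separable
structures $E_n$, a separable substructure $A\subseteq\prod_\cU E_n$, and a
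separable extension $B\supseteq A$, there are separable extensions
$E'_n\supseteq E_n$ and an embedding $B\to\prod_\cU E'_n$ that is the identity on
$A$.
\end{defin}

The next lemma is a form of a standard criterion for theories with amalgamation;
compare \cite{GST,Iba}.

\begin{lemma}\label{criterion}
$T$ has a model companion if and only if it lifts extensions. In that case the
model companion has quantifier elimination.
\end{lemma}

\begin{proof}
Suppose that $T^*$ is a model companion. Given $E_n$, $A$ and $B$, choose
separable models $E'_n\supseteq E_n$ of $T^*$. Their ultraproduct $M$ is an
$\aleph_1$-saturated model of $T^*$. Take a separable $M_0\prec M$ containing $A$.
By Lemma~\ref{extensions}, $B$ and $M_0$ can be amalgamated over $A$ in a
separable model $N$ of $T^*$. Model completeness gives $M_0\prec N$, so $N$ embeds
in $M$ over $M_0$.

Conversely, suppose that $T$ lifts extensions. For a quantifier-free formula
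$\varphi(x,y)$ and a quantifier-free type $r(x)$, let $\varphi^*(r)$ be the
infimum of $\varphi(a,b)$ over all structures and all tuples $a,b$ in them with
$a$ realising $r$. By compactness, $\varphi^*$ is lower semicontinuous. Now let
$r_n\to r$, and realise $r_n$ by $a_n$ in a separable $E_n$. Then $a=[a_n]$
realises $r$. For each $\eps>0$, the structure generated by $a$ has a separable
extension containing some $b$ with $\varphi(a,b)<\varphi^*(r)+\eps$. Lifting this
extension gives $\lim_\cU\varphi^*(r_n)\le\varphi^*(r)+\eps$. Thus $\varphi^*$ is
continuous, so it is given by a quantifier-free formula.

Let $T^*$ consist of $T$ and all the axioms
\[
\sup_x\bigl|\inf_y\varphi(x,y)-\varphi^*(x)\bigr|=0 .
\]
This theory eliminates quantifiers. By amalgamation, the separable existentially
closed models of $T$ satisfy $T^*$. Every separable structure embeds in one of
them, since $T$ is preserved under completed unions of chains. Hence $T^*$ is a
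model companion of $T$.
\end{proof}

We use two standard properties of the Loeb space $X_\cU$ of a sequence of
probability spaces $X_n$. First, $L^1(X_\cU)$ is the band generated by $1$ in
$\prod_\cU L^1(X_n)$. Second, every measurable map from $X_\cU$ to a compact
metric space is \emph{represented} by Borel maps $q_n$ on the $X_n$, that is, it
agrees almost everywhere with $[x_n]\mapsto\lim_\cU q_n(x_n)$.

\begin{lemma}\label{necessary}
If $T_G$ or $\PMP_G$ lifts extensions, then $G$ has the correction property.
\end{lemma}

\begin{proof}
Let $(q_n)$ be almost equivariant on pmp $G$-spaces $(X_n,\mu_n)$. The equivariant
maps $X_n\to\cP$ form a non-empty closed convex subset of $L^2(X_n,\ell^2)$. Let
$\kappa_n$ be its point nearest to $q_n$, so that
\begin{equation}\label{nearest}
\int\norm{q_n-\kappa_n}^2\,d\mu_n\le
\int\langle q_n-\kappa',\,q_n-\kappa_n\rangle\,d\mu_n
\end{equation}
for every equivariant $\kappa'$. As we may pass to subsequences, it suffices to
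show that the left-hand side tends to $0$ along $\cU$.

Let $q$ and $\kappa$ be the maps on $X_\cU$ represented by $(q_n)$ and
$(\kappa_n)$. They are equivariant, so they generate a standard factor $(X,\mu)$
of $X_\cU$. Lift the extension $L^1(\mu)\subseteq L^1(\mu\ltimes q)$, or the
corresponding extension of probability algebras. In the lattice case, the image
of $L^1(\mu\ltimes q)$ lies in the band generated by $1$, so we may replace each
$E'_n$ by its band generated by $1$.

In both cases we obtain pmp extensions $X'_n\to X_n$ and an equivariant map
$y\colon X'_\cU\to K^G$ whose conditional law given the factor $X$ is $q$.
Representing the coordinate $y(1)$ and translating, we represent $y$ by
equivariant maps $y_n\colon X'_n\to K^G$. The conditional law $\kappa'_n$ of $y_n$
given $X_n$ is equivariant. For $\kappa'=\kappa'_n$, the right-hand side of
\eqref{nearest} is the integral over $X'_n$ of
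$\langle q_n-\delta_{y_n},q_n-\kappa_n\rangle$. Its limit along $\cU$ is
\[
\int\langle q(x)-\delta_y,\ q(x)-\kappa(x)\rangle\,d(\mu\ltimes q)(x,y)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{sufficient}
If $G$ has the correction property, then $T_G$ and $\PMP_G$ lift extensions.
\end{lemma}

\begin{proof}
We treat $T_G$. The proof for $\PMP_G$ is the same, with all derivatives equal to
$1$ and without $B_0$. Let $E_n$, $A$ and $B$ be given. If $A=0$, take
$E'_n=E_n\oplus B$.

Otherwise, choose a unit $u=[u_n]$ of $A$. After a perturbation tending to zero,
$u_n$ is a unit of $E_n$ for $\cU$-almost all $n$. Use these units to write
$A=L^1(X,\mu)$ and $E_n=L^1(X_n,\mu_n)$. By Lemma~\ref{extensions},
$B=L^1(\mu\ltimes\kappa)\oplus B_0$.

We have $[w^n_g]=[gu_n]=gu=w_g$, and this element lies in the band generated by
$1$. Hence $G$ acts non-singularly on $X_\cU$, and the inclusion of $A$ in
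$L^1(X_\cU)$ is induced by an equivariant map $\pi\colon X_\cU\to X$. Also, the
law of $\log w^n_g$ converges along $\cU$ to the law of $\log w_g$, a probability
measure on $\RR$. Represent $\kappa\circ\pi$ by maps $q_n\colon X_n\to\cP$. They
are almost equivariant along $\cU$.

There are equivariant $\kappa_n$ with
$\lim_\cU\int\norm{q_n-\kappa_n}\,d\mu_n=0$. Indeed, otherwise we could extract a
subsequence along which the countably many limits just mentioned are attained,
and on which $q_n$ stays away from the equivariant maps. This would contradict
Lemma~\ref{nonsingular}. So $(\kappa_n)$ also represents $\kappa\circ\pi$.

Let $E'_n=L^1(\mu_n\ltimes\kappa_n)\oplus B_0$. For $f=[f_n]\in A$ and a clopen set
$O\subseteq K^G$, send $f\otimes\chi_O$ to $[f_n\otimes\chi_O]$. Since
$f\in L^1(X_\cU)$,
\[
\lim_\cU\int|f_n(x)|\,\kappa_n(x)(O)\,d\mu_n=\int|f(x)|\,\kappa(x)(O)\,d\mu .
\]
By considering clopen partitions of $K^G$, we obtain an isometric lattice
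homomorphism defined on a dense sublattice of $L^1(\mu\ltimes\kappa)$. It is the
identity on $A$. It is equivariant, because
$g(f\otimes\chi_O)=gf\otimes\chi_{gO}$ on both sides. Extend it by continuity, and
embed $B_0$ diagonally.
\end{proof}

Together, the three lemmas give the main equivalence.

\begin{theo}\label{main}
Let $G$ be a countable group and $1\le p<\infty$. The following are equivalent.
\begin{enumerate}
\item The theory $T_G$ of actions of $G$ on $L^p$ lattices has a model companion.
\item The theory $\PMP_G$ has a model companion.
\item $G$ has the correction property.
\end{enumerate}
\end{theo}

\subsection{Quantifier elimination and stability}

We write $T_G^*$ for the model companion of $T_G$.

\begin{theo}\label{qe}
Whenever $T^*_G$ exists, it has quantifier elimination, and it is complete and
stable.
\end{theo}

\begin{proof}
Quantifier elimination is part of Lemma~\ref{criterion}. Completeness follows,
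since the empty set generates the zero lattice. By quantifier elimination, the
type of $a$ over an invariant set $C$ is determined by the type of the countable
tuple $(ga)_{g\in G}$ over $C$ in $\alpl$. As $\alpl$ is stable, there are at most
$|C|^{\aleph_0}$ such types when $C$ is infinite. Thus $T^*_G$ is stable.
\end{proof}

\section{Groups with a model companion}\label{sec:positive}

\begin{defin}[see \cite{GST}]
$G$ is \emph{approximately treeable} if, for every finite $S\subseteq G$ and every
$\eps>0$, there is a random forest with vertex set $G$, invariant in law under
left translations, in which $S$ lies in a single component with probability at
least $1-\eps$.
\end{defin}

Amenable groups, free groups, surface groups and limit groups are approximately
treeable \cite{GST}. The next result follows from Theorem~\ref{main} and the
theorem of Goldbring, Seward and Tucker-Drob that $\PMP_G$ has a model companion
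for such groups. We include a short proof of their theorem in our language.

\begin{theo}\label{treeable}
If $G$ is approximately treeable, then $T^*_G$ exists.
\end{theo}

\begin{proof}
Let $(q_n)$ be almost equivariant on pmp $G$-spaces, and fix $\eps>0$. Take a
random forest for $S_\eps$ and $\eps$, and orient its edges by independent coin
tosses. For $m,m'\in\cP$, choose in a Borel way a coupling $J(m,m')$ minimising
the expectation of $\norm{\delta_y-\delta_{y'}}$. This is a compatible metric on
$K^G$, so the minimum tends to $0$ with $\norm{m-m'}$.

Given $x\in X_n$, attach to each vertex $g$ the measure $m_g=gq_n(g^{-1}x)$, and
to each oriented edge $(g,h)$ the coupling $gJ(g^{-1}m_g,g^{-1}m_h)$ of $m_g$ and
$m_h$. Let $(y_g)_{g\in G}$ be the Markov chain indexed by the forest with these
vertex and edge marginals, distinct components being independent. Put
$y(g)=y_g(g)$, and let $\kappa_n(x)$ be the law of $y$, averaged over the forest.
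The map $\kappa_n$ is equivariant.

For fixed $g$ and $h$, we have $\norm{m_g-m_h}\to0$ in measure. Hence, for a fixed
forest and a fixed $g$ in the component of $1$, the distance between $y_g$ and
$y_1$ tends to $0$ in probability. Now $y_1$ has law $q_n(x)$. By \eqref{window}
and dominated convergence over the forest,
\[
\limsup_n\int\norm{\kappa_n-q_n}\,d\mu_n
\le\limsup_n\EE\,\norm{\delta_y-\delta_{y_1}}\le2\eps.\qedhere
\]
\end{proof}

\subsection{Permanence properties}

Preservation properties for the model companion of $\PMP_G$ are also studied in
\cite{GST}. We prove the ones we need. The first uses Epstein's coinduction
\cite{Eps}.

\begin{lemma}\label{subrelation}
Suppose that $G$ and $H$ have free pmp actions on the same standard probability
space $Z$, and that each $H$-orbit is contained in a $G$-orbit. If $G$ has the
correction property, then so does $H$.
\end{lemma}

\begin{proof}
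Let $q_n\colon X_n\to\cP_H$ be almost equivariant on pmp $H$-spaces. Let
$\hat X_n$ be the space of pairs $(z,\xi)$, where $z\in Z$ and
$\xi\colon Gz\to X_n$ is $H$-equivariant. Given $z$, we let the values of $\xi$ at
representatives of the $H$-orbits in $Gz$ be independent with law $\mu_n$. This
does not depend on the representatives. Both groups act on $\hat X_n$ by moving
$z$ and keeping $\xi$, and they preserve the measure.

Identify $K^G$ with $K^{Gz}$ through $g\mapsto g^{-1}z$, and $K^H$ with $K^{Hz'}$
through $h\mapsto h^{-1}z'$. A map $\hat X_n\to\cP_G$ then assigns to $(z,\xi)$ a
law on $K^{Gz}$. It is equivariant precisely when this law does not change as $z$
moves in its orbit.

An enumeration of $G$ beginning with $1$ selects a representative $z'$ of each
$H$-orbit in $Gz$, and $z$ is one of them. Let $\hat q_n(z,\xi)$ be the product of
the laws $q_n(\xi(z'))$ on the spaces $K^{Hz'}$. Replacing $z$ by $gz$ changes
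each $z'$ to some $hz'$, with $h$ independent of $n$ and $\xi$. The corresponding
factor changes from $q_n(\xi(z'))$ to $h^{-1}q_n(h\xi(z'))$. A cylinder involves
finitely many factors, so dominated convergence in $z$ shows that $(\hat q_n)$ is
almost equivariant.

Let $(\hat\kappa_n)$ be a correction of it. The marginal of $\hat\kappa_n(z,\xi)$
on $K^{Hz}$ defines an $H$-equivariant map $\hat X_n\to\cP_H$. For each $z$,
taking this marginal is a continuous operation that does not depend on $n$. So the
distance from this map to $q_n(\xi(z))$ tends to $0$ in measure. Its conditional
expectation with respect to the $H$-factor $(z,\xi)\mapsto\xi(z)$ is a correction
of $(q_n)$.
\end{proof}

\begin{lemma}\label{amenablequotient}
Let $N$ be a normal subgroup of $G$ with $G/N$ amenable. If $N$ has the correction
property, then so does $G$.
\end{lemma}

\begin{proof}
Let $q_n\colon X_n\to\cP_G$ be almost equivariant on pmp $G$-spaces. As an
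$N$-space, $K^G$ is the full shift over the Cantor set $K^{N\backslash G}$. So
$(q_n)$ has an $N$-equivariant correction $(\kappa_n)$. For $c=gN$, put
$\kappa^c_n(x)=g\kappa_n(g^{-1}x)$. This is well defined, it satisfies
$\kappa_n^{hc}(hx)=h\kappa^c_n(x)$, and $\norm{\kappa^c_n-q_n}\to0$ in measure for
each $c$.

Fix $\eps>0$ and a finite non-empty $F\subseteq G/N$. Give the elements of $G/N$
independent uniform labels in $[0,1]$. For $h\in G$, let $c(h)$ be the element of
$hF$ with the least label. Take independent samples $y^c$ with law
$\kappa^c_n(x)$, and put $y(h)=y^{c(h)}(h)$. The law $\kappa'_n(x)$ of $y$ is
$G$-equivariant.

The function $c$ is constant on $S=S_\eps$ with probability
$|\bigcap_{h\in S}hF|/|\bigcup_{h\in S}hF|$, which exceeds $1-\eps$ for a suitable
F{\o}lner set $F$. On that event, $y$ agrees on $S$ with $y^{c(1)}$, and
$c(1)\in F$. Hence $\limsup_n\int\norm{\kappa'_n-q_n}\,d\mu_n\le2\eps$.
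\end{proof}

\begin{theo}\label{permanence}
The class of groups $G$ for which $T^*_G$ exists is closed under subgroups,
extensions with amenable quotient, and measure equivalence.
\end{theo}

\begin{proof}
For subgroups, apply Lemma~\ref{subrelation} to any free pmp action of $G$.
Extensions are covered by Lemma~\ref{amenablequotient}. Measure equivalent groups
$G$ and $H$ have stably orbit equivalent free ergodic pmp actions
\cite[\S2]{Fur}. The ergodic hyperfinite $\mathrm{II}_1$ relation is isomorphic to
its restriction to any set of positive measure. Consequently $G\times\ZZ$ and
$H\times\ZZ$ have orbit equivalent free pmp actions, and the two lemmas carry the
correction property from $G$ to $G\times\ZZ$, to $H\times\ZZ$, and to $H$.
\end{proof}

For instance, $T^*_G$ exists for every lattice in $\mathrm{SL}_2(\RR)$ or
$\mathrm{SL}_2(\mathbb C)$. These are measure equivalent to $F_2$ and to the
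figure-eight knot group $F_2\rtimes\ZZ$, respectively.

\section{Groups without a model companion}\label{sec:negative}

\subsection{Random cochains}

Fix a finite field $\FF$ and a resolution
\[
\cdots\xrightarrow{\ \partial\ }R_1\xrightarrow{\ \partial\ }R_0\to\FF\to0
\]
of the trivial module by free $\FF G$-modules with countable bases $\Sigma_k$. The
group of cochains
\[
C^k=\operatorname{Hom}_\FF(R_k,\FF)=(\FF^{\Sigma_k})^G
\]
is compact, and the coboundary $\cob\colon C^k\to C^{k+1}$ is continuous and
equivariant. Write $Z^k$ for its kernel. By exactness, $Z^k=\cob C^{k-1}$ for
$k\ge1$. For $z\in Z^k$, let $\mathsf h(z)$ be the Haar probability measure on the
coset $\cob^{-1}(z)$. The map $\mathsf h$ is equivariant.

The \emph{weight} of an invariant measure $\nu$ on $C^k$ is
\[
|\nu|=\sum_{\tau\in\Sigma_k}|\nu|_\tau,\qquad\text{where }
|\nu|_\tau=\nu\{c:c(\tau)\neq0\}.
\]
Suppose that $\Sigma_k$ is finite. For an invariant probability measure $\zeta$ on
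$Z^{k+1}$, define
\[
e(\zeta)=\min\{|\mu|:\mu\text{ an invariant probability measure on }C^k,\
\cob_*\mu=\zeta\}.
\]
The measure $\int\mathsf h\,d\zeta$ is a competitor, and the minimum is attained
by compactness.

Put $C^k_*=C^k\setminus\{0\}$ and $Z^k_*=Z^k\setminus\{0\}$. Each compact subset
of $C^k_*$ is covered by finitely many translates of the compact open sets
$\{c(\tau)\ne0\}$. So invariant measures of finite weight on $C^k_*$ are Radon,
and any sequence of them with bounded weights has a subsequence that converges on
all compact open sets.

\begin{defin}
Let $k\ge1$, with $\Sigma_{k-1}$ and $\Sigma_k$ finite. An invariant measure $\nu$
of finite weight on $Z^k_*$ is \emph{fillable} if there is an equivariant map
$\kappa\colon(Z^k_*,\nu)\to\Prob(C^{k-1})$ such that $\kappa(z)$ is concentrated
on $\cob^{-1}(z)$ and $\int\kappa\,d\nu$ has finite weight.
\end{defin}

A finite measure is always fillable, by $\kappa=\mathsf h$. Both of our
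obstructions come from the next lemma. The use of cochains of least weight is
familiar from the study of high-dimensional expanders \cite{KKL}.

\begin{lemma}\label{key}
Suppose that $G$ has the correction property, that $k\ge1$, and that
$\Sigma_{k-1}$ and $\Sigma_k$ are finite. Let $\zeta_n$ be invariant probability
measures on $Z^{k+1}$ such that $e(\zeta_n)>0$ and
\[
|\zeta_n|_\tau/e(\zeta_n)\to0\qquad\text{for all }\tau\in\Sigma_{k+1}.
\]
Then some invariant measure of weight $1$ on $Z^k_*$ is not fillable. Moreover,
$\inf_ne(\zeta_n)=0$.
\end{lemma}

\begin{proof}
Let $\mu_n$ attain the minimum $e_n=e(\zeta_n)$, and let $\nu_n$ be the
restriction of $\mu_n/e_n$ to $C^k_*$. Along a subsequence, $\nu_n$ converges to
an invariant measure $\nu$ of weight $1$. The sets $\{c:\cob c(\tau)\ne0\}$ are
compact and open in $C^k_*$, so $\nu$ is concentrated on $Z^k_*$. We show that
$\nu$ is not fillable. Then $\nu$ is infinite, which forces $\inf_ne_n=0$.

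Suppose that $\kappa$ fills $\nu$, and let $\lambda=\nu\ltimes\kappa$. This is an
invariant measure on pairs $(c,b)$ with $c=\cob b$. For a compact open set
$D\subseteq C^k_*$ and any $(c,b)\in C^k\times C^{k-1}$, define
\[
b_D(g\sigma)=\begin{cases}b(g\sigma)&\text{if }g^{-1}c\in D,\\
0&\text{otherwise,}\end{cases}\qquad\qquad c_D=c-\cob b_D,
\]
where $g\in G$ and $\sigma\in\Sigma_{k-1}$. Then $c_D$ is a continuous equivariant
function of $(c,b)$, and $\cob c_D=\cob c$.

Almost everywhere for $\lambda$, we have $c_D=\cob(b-b_D)$. By invariance, there
is a constant $C$, depending only on the resolution, such that
\[
\sum_{\tau\in\Sigma_k}\lambda\{c_D(\tau)\ne0\}\le
C\sum_{\sigma\in\Sigma_{k-1}}\lambda\{b(\sigma)\ne0,\ c\notin D\}.
\]
The sets $\{b(\sigma)\neq0\}$ have finite measure, so we can fix $D$ making the
left-hand side less than $1/2$.

If $c_D(\tau)\neq0$, then either $c(\tau)\ne0$ or $c$ lies in one of finitely many
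translates of $D$. So the sets $\{c_D(\tau)\ne0\}$ are clopen subsets of
$D'\times C^{k-1}$ for some compact open $D'\subseteq C^k_*$. Let $\kappa_n$ be
given by Lemma~\ref{radon} for $D'$, and put $\kappa_n(0)=\delta_0$. The law
$\mu'_n$ of $c_D$ under $\mu_n\ltimes\kappa_n$ is an invariant probability measure
with $\cob_*\mu'_n=\zeta_n$. For large $n$ it satisfies $|\mu'_n|<e_n/2$, contrary
to the definition of $e_n$.
\end{proof}

\subsection{Products of non-amenable groups}

Let $G=F_2\times F_2$, and let $\FF$ be the field with two elements. As a
resolution, take the cellular chain complex of the product of the two Cayley
trees. We write cochains multiplicatively, with values $\pm1$. Thus $C^1$ consists
of signs on the edges, and $Z^2=C^2$ consists of signs on the squares. For
$0<\theta<1/2$, let $\zeta_\theta$ be the law of independent signs on the squares,
each equal to $-1$ with probability $\theta$.

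The following proof plays an exponential decay against a slower exponential
growth, in the spirit of Lafforgue's work on strong property~(T) \cite{Laf}. The
point is that the rate of decay does not depend on $\theta$.

\begin{lemma}\label{gap}
There is $\eps_0>0$ such that $e(\zeta_\theta)\ge\eps_0$ for all $0<\theta<1/2$.
\end{lemma}

\begin{proof}
Let $m$ be the measure on $F_2$ with mass $1/2$ at the identity and $1/8$ at each
generator and each inverse of a generator. By non-amenability, convolution by $m$
has norm $\rho<1$ on $\ell^2(F_2)$. By the entropy bound for binomial sums, we can
choose $0<\eta<1/2$ such that
\begin{equation}\label{eta}
\sum_{j\le\eta n}\binom nj2^j\le\rho^{-n/20}\qquad\text{for all }n.
\end{equation}
Let $\mu$ be an invariant probability measure on $C^1$ with
$\cob_*\mu=\zeta_\theta$. We shall prove that $|\mu|\ge\eta/4$.

Below, $g,g'$ belong to the first factor of $G$, and $h,h'$ to the second. If two
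vertices $a,b$ differ in only one coordinate, write $c(a,b)$ for the product of
$c$ along the geodesic joining them. The formulas
\[
(U_g\xi)(c)=c(1,g)\,\xi(g^{-1}c),\qquad(V_h\xi)(c)=c(1,h)\,\xi(h^{-1}c)
\]
define unitary representations of the two factors on $L^2(\mu)$. Let
$M_1=\sum_gm(g)U_g$ and $M_2=\sum_hm(h)V_h$. Then $0\le M_i\le I$ and
\begin{equation}\label{energy}
\langle(I-M_i)1,1\rangle\le|\mu|.
\end{equation}

Let $\omega_c(g,h)$ be the product of $c$ around the rectangle $[1,g]\times[1,h]$.
It equals the product of $\cob c$ over the squares of that rectangle. Translating
by $gh$, we find
\begin{align*}
\langle U_{g^{-1}}1,V_{h^{-1}}1\rangle
&=\int c(1,g^{-1})\,c(1,h^{-1})\,d\mu=\int c(gh,h)\,c(gh,g)\,d\mu\\
&=\int\omega_c(g,h)\,c(1,g)\,c(1,h)\,d\mu .
\end{align*}
Take independent $g,g'$ with law $m^{*r}$ and $h,h'$ with law $m^{*s}$. As $m$ is
symmetric, the average of the last expression is $\langle M_1^r1,M_2^s1\rangle$.
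For fixed $c$, two applications of the Cauchy--Schwarz inequality remove the signs
$c(1,g)$ and $c(1,h)$. Together with Jensen's inequality, this gives
\[
|\langle M_1^r1,M_2^s1\rangle|^4\le
\EE\int\omega_c(g,h)\,\omega_c(g',h)\,\omega_c(g,h')\,\omega_c(g',h')\,d\mu .
\]
In a tree, the edge sets of $[1,g]$ and $[1,g']$ have symmetric difference
$[g,g']$. So the integrand is the product of $\cob c$ over the squares of
$[g,g']\times[h,h']$, and its integral is
$(1-2\theta)^{|g^{-1}g'|\,|h^{-1}h'|}$. A ball of radius $L$ in $F_2$ has fewer
than $2\cdot3^L$ elements, each of $m^{*2r}$-mass at most $\rho^{2r}$. Hence, for
$r,s\ge n/2$,
\[
|\langle M_1^r1,M_2^s1\rangle|^4\le4\cdot3^L\rho^n+(1-2\theta)^{L^2}.
\]
Taking $L=\lceil n^{2/3}\rceil$, we obtain for all large $n$
\begin{equation}\label{decay}
|\langle M_1^r1,M_2^s1\rangle|\le\rho^{n/5}\qquad(r,s\ge n/2).
\end{equation}

Now consider the polynomials
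\[
f_n(t)=\sum_{j\le\eta n}\binom nj(1-t)^jt^{n-j}.
\]
They involve only powers $t^r$ with $r\ge n/2$, and the sum of the absolute values
of their coefficients is bounded by \eqref{eta}. By \eqref{decay}, for large $n$,
\begin{equation}\label{orthogonal}
|\langle f_n(M_1)1,f_n(M_2)1\rangle|\le\rho^{-n/10}\rho^{n/5}\to0 .
\end{equation}
On the other hand, $0\le f_n\le1$ on $[0,1]$, and $f_n\to1$ on $(1-\eta,1]$ by the
law of large numbers. By \eqref{energy}, the spectral measure of $M_i$ at the
vector $1$ gives mass at most $|\mu|/\eta$ to $[0,1-\eta]$. Thus
\[
\limsup_n\norm{1-f_n(M_i)1}^2\le|\mu|/\eta .
\]
Comparing with \eqref{orthogonal}, we get $1\le2\sqrt{|\mu|/\eta}$, as required.
\end{proof}

\begin{fact}[\cite{GL}]\label{gl}
Every countable non-amenable group has a free pmp action whose orbits contain the
orbits of a free pmp action of $F_2$ on the same space.
\end{fact}

\begin{theo}\label{products}
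Let $G=G_1\times G_2$. Then $T_G$, or equivalently $\PMP_G$, has a model companion
if and only if one factor is amenable and the other has the correction property.
In particular, neither theory has a model companion for a group that contains a
product of two non-amenable groups.
\end{theo}

\begin{proof}
For $F_2\times F_2$, we have $|\zeta_\theta|_\tau=\theta$ and
$e(\zeta_\theta)\ge\eps_0$. Letting $\theta\to0$ in Lemma~\ref{key}, we see that
this group does not have the correction property. If $G_1$ and $G_2$ are
non-amenable, apply Lemma~\ref{subrelation} to the product of the actions given by
Fact~\ref{gl}. It shows that $G_1\times G_2$ does not have the property either.
The rest follows from Theorems~\ref{main} and~\ref{permanence}.
\end{proof}

\subsection{Kazhdan groups}

For $k\ge1$, say that a resolution satisfies $(\mathrm I_k)$ if
$\Sigma_0,\dots,\Sigma_k$ are finite and there is a constant $C$ such that
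\[
e(\zeta)\le C|\zeta|\qquad
\text{for every invariant probability measure $\zeta$ on $Z^k$.}
\]
This depends only on the terms $R_0,\dots,R_k$. We show that property~(T) gives
$(\mathrm I_1)$, and that the correction property carries the inequality to every
degree.

\begin{fact}[see \cite{BHV}]\label{poincare}
A Kazhdan group has a finite generating set $S$ and a constant $C$ such that
$\norm{\xi-P\xi}^2\le C\sum_{s\in S}\norm{s\xi-\xi}^2$ for every vector $\xi$ in a
unitary representation, where $P$ is the projection onto the invariant vectors.
\end{fact}

\begin{lemma}\label{base}
A Kazhdan group has a resolution satisfying $(\mathrm I_1)$.
\end{lemma}

\begin{proof}
Begin the resolution with the chain complex of the Cayley graph for $S$. Then
$C^0=\FF^G$, and $\cob f$ records the differences $f(gs)-f(g)$. Given $\zeta$, let
$\mu=\int\mathsf h\,d\zeta$. For $a\in\FF$, let $\xi_a\in L^2(\mu)$ be the
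indicator of $\{f:f(1)=a\}$. Let $\alpha\colon C^0\to\FF$ be an invariant function
that selects a value of $a$ maximising $P\xi_a$. Then
\[
\mu\{f(1)\ne\alpha(f)\}=1-\int\max_aP\xi_a\,d\mu
\le1-\sum_a\norm{P\xi_a}^2=\sum_a\norm{\xi_a-P\xi_a}^2\le2C|\zeta|.
\]
So the law of $f-\alpha(f)$ has coboundary $\zeta$ and weight at most $2C|\zeta|$.
\end{proof}

\begin{lemma}\label{fill}
If $(\mathrm I_k)$ holds, then every invariant measure $\nu$ of finite weight on
$Z^k_*$ is fillable.
\end{lemma}

\begin{proof}
Take a Poisson process on $Z^k_*$ with intensity $t\nu$. At each coordinate, only
finitely many of its points are non-zero, so their sum is a well-defined cocycle.
Its law $\zeta_t$ is invariant, and $|\zeta_t|\le t|\nu|$.

A compact open set $D\subseteq C^k_*$ depends on a finite set $J$ of coordinates,
and contains no cochain vanishing on $J$. The number of points of the process that
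do not vanish on $J$ is Poisson with mean $O(t)$. Therefore
$\zeta_t(D)=t\nu(D)+O(t^2)$.

By $(\mathrm I_k)$, there are invariant $\mu_t$ with $\cob_*\mu_t=\zeta_t$ and
$|\mu_t|\le Ct|\nu|$. Along a sequence $t\to0$, the measures $\mu_t/t$ converge on
$C^{k-1}_*$ to an invariant measure $\nu'$ of finite weight. Since $\cob^{-1}D$ is
compact and open in $C^{k-1}_*$, we have $\nu'(\cob^{-1}D)=\nu(D)$. So $\cob$
pushes the restriction of $\nu'$ to $\{\cob b\ne0\}$ forward to $\nu$. The
disintegration of this restriction over $\nu$ is equivariant, by uniqueness, and
it fills $\nu$.
\end{proof}

\begin{lemma}\label{step}
Suppose that $G$ has the correction property and that $(\mathrm I_k)$ holds. Then
$R_0,\dots,R_k$ can be continued to a resolution satisfying $(\mathrm I_{k+1})$.
\end{lemma}

\begin{proof}
Start from any continuation, with $\Sigma_{k+1}=\{\tau_1,\tau_2,\dots\}$. There is
an $n$ such that
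\begin{equation}\label{finitely}
e(\zeta)\le n\sum_{j\le n}|\zeta|_{\tau_j}
\end{equation}
for all invariant probability measures $\zeta$ on $Z^{k+1}$. Otherwise, a sequence
of counterexamples $\zeta_n$ would satisfy the hypotheses of Lemma~\ref{key},
whose conclusion contradicts Lemma~\ref{fill}.

Let $W$ be the compact group of those $c\in C^k$ that vanish on the submodule
generated by $\partial\tau_1,\dots,\partial\tau_n$. Let $\zeta$ be the image of
its Haar measure under $\cob$. By \eqref{finitely}, $e(\zeta)=0$. Hence
$\zeta=\delta_0$, and so $W=Z^k$. By duality,
$\partial\tau_1,\dots,\partial\tau_n$ generate the kernel of $R_k\to R_{k-1}$. We
may therefore replace $\Sigma_{k+1}$ by $\{\tau_1,\dots,\tau_n\}$. The group
$Z^{k+1}\cong C^k/Z^k$ is unchanged, and \eqref{finitely} becomes
$(\mathrm I_{k+1})$.
\end{proof}

\begin{propos}\label{vanishing}
Let $G$ be an infinite Kazhdan group with the correction property. Then, for every
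finite field $\FF$, the group $G$ is of type $\mathrm{FP}_\infty$ over $\FF$, and
$H^k(G,\FF G)=0$ for all $k\ge0$.
\end{propos}

\begin{proof}
Lemmas~\ref{base} and~\ref{step} give a resolution satisfying $(\mathrm I_k)$ for
all $k$. Its terms are finitely generated. So $G$ is of type $\mathrm{FP}_\infty$
over $\FF$, and $H^*(G,\FF G)$ is the cohomology of the complex of finitely
supported cochains. In degree $0$ it vanishes because $G$ is infinite.

Let $k\ge1$, and let $z\ne0$ be a finitely supported $k$-cocycle. The measure
$\nu=\sum_{g\in G}\delta_{gz}$ has weight $|\supp z|$. By Lemma~\ref{fill}, some
$\kappa$ fills it. By equivariance,
\[
\int|\supp b|\,d\kappa(z)(b)
=\sum_{g\in G}\sum_{\sigma\in\Sigma_{k-1}}\kappa(gz)\{b(\sigma)\ne0\}
=\Bigl|\int\kappa\,d\nu\Bigr|<\infty .
\]
Thus $z=\cob b$ for some finitely supported $b$.
\end{proof}

Kropholler's class $\HF$ \cite{Kro} is the smallest class that contains the finite
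groups, and that contains every group acting cellularly on a finite-dimensional
contractible complex with all cell stabilisers in the class. It includes the
countable linear groups and the groups of finite virtual cohomological dimension
\cite{Kro}. It includes the hyperbolic groups, through their Rips complexes. The
last step below is Kropholler's method of induction over this class.

\begin{theo}\label{kazhdan}
If $G$ contains an infinite Kazhdan group that belongs to $\HF$, then neither
$T_G$ nor $\PMP_G$ has a model companion.
\end{theo}

\begin{proof}
By Theorem~\ref{permanence}, we may assume that $G$ is itself such a group.
Suppose that it has the correction property. By Proposition~\ref{vanishing}, the
functors $H^k(G,-)$ on $\FF G$-modules commute with direct sums and vanish on free
modules. We claim that $H^*(G,\Ind_H^GM)=0$ for every subgroup $H\le G$ in $\HF$
and every $\FF H$-module $M$.

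If $H$ is finite, then $M$ embeds in a free $\FF H$-module $M'$. So
$H^0(G,\Ind_H^GM)=0$ and
\[
H^{k+1}(G,\Ind_H^GM)\cong H^k(G,\Ind_H^G(M'/M)),
\]
and the claim follows by induction on $k$.

Now let $H$ act on a finite-dimensional contractible complex, and assume the claim
for the cell stabilisers. Tensor the augmented cellular chain complex with $M$,
and induce to $G$. This gives a resolution of $\Ind_H^GM$ of finite length, whose
terms are direct sums of modules induced from stabilisers. The terms have no
cohomology in any degree, so neither does $\Ind_H^GM$.

This proves the claim. For $H=G$ and $M=\FF$ it says that $H^0(G,\FF)=0$, which is
absurd.
\end{proof}

Our results decide the question for several classical families.

\begin{corol}
For $G=\mathrm{GL}_n(\ZZ)$ or $G=\mathrm{Out}(F_n)$, the model companion $T_G^*$
exists if and only if $n\le2$. For the mapping class group of a closed orientable
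surface, it exists if and only if the genus is at most $1$. It does not exist for
any lattice in a connected semisimple Lie group with finite centre and real rank
at least $2$.
\end{corol}

\begin{proof}
The groups in the positive cases are virtually free. For $n\ge3$, the group
$\mathrm{SL}_n(\ZZ)$ is an infinite linear Kazhdan group. Also
$\mathrm{Out}(F_n)$ contains $F_2\times F_2$, through the automorphisms
$x_3\mapsto ux_3v^{-1}$, with $u,v\in\langle x_1,x_2\rangle$, that fix the other
generators. In genus at least $2$, two disjoint one-holed tori support commuting
non-abelian free groups of mapping classes.

A lattice as in the statement is measure equivalent to a product of lattices in
the non-compact simple factors of the adjoint group. If there are at least two
such factors, Theorem~\ref{products} applies. If there is only one, its lattices
are infinite linear Kazhdan groups \cite{BHV}, and Theorem~\ref{kazhdan} applies.
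\end{proof}

The arguments above do not decide the case of lattices in $\mathrm{SO}(n,1)$ for
$n\ge4$, or in $\mathrm{SU}(n,1)$ for $n\ge2$. Nor do they exclude every infinite
Kazhdan group that satisfies the conclusion of Proposition~\ref{vanishing}.

\begin{question}
Is every group with the correction property approximately treeable?
\end{question}

\begin{thebibliography}{BBHU08}
\footnotesize

\bibitem[BHV08]{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's
property (T)}, Cambridge University Press, 2008.

\bibitem[BY12]{BY} I.~Ben Yaacov, \emph{On uniform canonical bases in $L_p$
lattices and other metric structures}, J. Log. Anal. \textbf{4} (2012).

\bibitem[BBH11]{BBH} I.~Ben Yaacov, A.~Berenstein and C.~W.~Henson,
\emph{Model-theoretic independence in the Banach lattices $L_p(\mu)$}, Israel J.
Math. \textbf{183} (2011).

\bibitem[BBHU08]{BBHU} I.~Ben Yaacov, A.~Berenstein, C.~W.~Henson and
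A.~Usvyatsov, \emph{Model theory for metric structures}, in: Model theory with
applications to algebra and analysis, Vol.~2, Cambridge University Press, 2008.

\bibitem[BH04]{BH} A.~Berenstein and C.~W.~Henson, \emph{Model theory of
probability spaces with an automorphism}, preprint, 2004.

\bibitem[BHI22]{BHI} A.~Berenstein, C.~W.~Henson and T.~Ibarluc\'ia,
\emph{Existentially closed measure-preserving actions of free groups},
arXiv:2203.10178.

\bibitem[Eps07]{Eps} I.~Epstein, \emph{Orbit inequivalent actions of non-amenable
groups}, arXiv:0707.4215.

\bibitem[Fur11]{Fur} A.~Furman, \emph{A survey of measured group theory}, in:
Geometry, rigidity, and group actions, University of Chicago Press, 2011.

\bibitem[GL09]{GL} D.~Gaboriau and R.~Lyons, \emph{A measurable-group-theoretic
solution to von Neumann's problem}, Invent. Math. \textbf{177} (2009).

\bibitem[GST25]{GST} I.~Goldbring, B.~Seward and R.~Tucker-Drob,
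\emph{Existentially closed measure-preserving actions of approximately treeable
groups}, arXiv:2507.03195.

\bibitem[Iba26]{Iba} T.~Ibarluc\'ia, \emph{Relative Property (T), simplices of
invariant measures, and existentially closed models}, arXiv:2608.07649.

\bibitem[Ioa26]{Ioa} A.~Ioana, \emph{Failure of the local lifting property for
$C^*(\mathbb F_2\times\mathbb F_2)$}, arXiv:2611.36797.

\bibitem[ISW20]{ISW} A.~Ioana, P.~Spaas and M.~Wiersma, \emph{Cohomological
obstructions to lifting properties for full $C^*$-algebras of property (T)
groups}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem[KKL16]{KKL} T.~Kaufman, D.~Kazhdan and A.~Lubotzky, \emph{Isoperimetric
inequalities for Ramanujan complexes and topological expanders}, Geom. Funct.
Anal. \textbf{26} (2016).

\bibitem[Kro93]{Kro} P.~H.~Kropholler, \emph{On groups of type $(FP)_\infty$},
J. Pure Appl. Algebra \textbf{90} (1993).

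\bibitem[Laf08]{Laf} V.~Lafforgue, \emph{Un renforcement de la propri\'et\'e (T)},
Duke Math. J. \textbf{143} (2008).

\bibitem[LP18]{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process},
Cambridge University Press, 2018.

\bibitem[Ma26]{Ma} Y.~Ma, \emph{Failure of the local lifting property for the
product of two free groups}, arXiv:2612.03988.

\bibitem[Mah64]{Mah} D.~Maharam, \emph{Incompressible transformations}, Fund.
Math. \textbf{56} (1964).

\bibitem[MN91]{MN} P.~Meyer-Nieberg, \emph{Banach lattices}, Springer, 1991.

\bibitem[Roy26]{Roy} J.~Roydor, \emph{$C^*(\mathbb F_2\times\mathbb F_2)$ fails
the local lifting property}, arXiv:2611.31147.

\bibitem[Sci23]{Sci23} A.~M.~Scielzo, \emph{Banach $L^p$ lattices with an
automorphism}, arXiv:2304.09798.

\bibitem[Sci24]{Sci24} A.~M.~Scielzo, \emph{Amenable group actions on $L_p$
lattices}, arXiv:2402.10112.

\end{thebibliography}
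\end{document}
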